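\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\kb}{\overline k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sw}{Sw}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{conjecture}[equation]{Conjecture}

\begin{document}
\title[Brauer groups of forms: a short proof]{A short proof of uniform boundedness for Brauer groups of forms in positive characteristic}
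\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper variety over a finitely generated field $k$ of characteristic $p>0$, satisfying the Tate conjecture for divisors. Ambrosi proved that the Galois invariant prime-to-$p$ geometric Brauer groups of the forms of $X$, over extensions of $k$ of bounded degree, have bounded order. We give a short proof, which controls all these groups by the invariants of $X$ over a single finite extension of $k$. It uses no algebraic monodromy groups and no ultraproducts.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $k$ is a finitely generated field of characteristic $p>0$, $\kb$ is an algebraic closure, $\pi_1(k):=\Aut(\kb/k)$, and $\ell$ runs over the primes different from $p$.

\subsection{Brauer groups}
\subsubsection{Finiteness of Brauer groups}
Fix a smooth proper $k$-variety $X$. The group $\pi_1(k)$ acts on $\Br(X_{\kb}):=H^2(X_{\kb},\mathbb G_m)$ and on its subgroup $\Br(X_{\kb})[p']$ of elements of order prime to $p$. The size of the invariants is governed by the Tate conjecture for divisors.

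\begin{conjecture}[$T(X,\ell)$]
Every class in $H^2(X_{\kb},\Ql(1))$ fixed by an open subgroup of $\pi_1(k)$ is a $\Ql$-linear combination of divisor classes.
\end{conjecture}

This statement does not change when $k$ is replaced by a finite extension. Cadoret, Hui and Tamagawa drew the following consequence from it.

\begin{fact}[\cite{CHT23}]\label{finite}
If $T(X,\ell)$ holds for some $\ell$, then $\Br(X_{\kb})[p']^{\pi_1(k)}$ is finite.
\end{fact}

\subsubsection{Uniform boundedness in forms}
Given $k\subseteq k'\subseteq\kb$, a $k'$-variety $Y$ is called a $(\kb/k')$-form of $X$ if $Y_{\kb}$ and $X_{\kb}$ are isomorphic over $\kb$. In characteristic zero, and under the integral Mumford--Tate conjecture, Orr and Skorobogatov bounded the invariant Brauer groups of forms uniformly \cite[Theorem 5.1]{OS}. Our subject is the counterpart in characteristic $p$, which is the main theorem of \cite{Amb}.

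\begin{theorem}[Ambrosi]\label{main}
Suppose that $T(X,\ell)$ holds for some $\ell\ne p$, and let $d\geq1$. There is a constant $C=C(X,d)$ such that
$$\big|\Br(Y_{\kb})[p']^{\pi_1(k')}\big|\leq C$$
whenever $[k':k]\leq d$ and $Y$ is a $(\kb/k')$-form of $X$.
\end{theorem}

\subsection{Forms of representations}
We deduce the theorem from Fact \ref{finite} and two properties of compatible systems. Fix an odd prime $\ell_0\neq p$.

\subsubsection{Definitions}
A \emph{model} of $k$ is a smooth connected affine $\F_p$-scheme with function field $k$. Let $\underline T=\{T_\ell\}_{\ell\ne p}$ be a family of free $\Zl$-modules of rank $r$ with continuous actions of $\pi_1(k)$. It is a \emph{compatible system over $k$} if there is a model $S$ such that all the actions factor through $\pi_1(S)$, and the characteristic polynomial on $T_\ell$ of each Frobenius element of $\pi_1(S)$ lies in $\Q[t]$ and does not depend on $\ell$. Compatible systems remain compatible over finite extensions of $k$. If $\underline T$ and $\underline U$ are compatible systems, so is $\{\Hom(T_\ell,U_\ell)\}$.

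A \emph{form} of $\underline T$ is a compatible system $\underline U$ over $k$, together with $\Zl$-linear isomorphisms $\psi_\ell:T_\ell\to U_\ell$, each of which commutes with some open subgroup of $\pi_1(k)$.

\subsubsection{Results}
Let $\underline T$ be a compatible system of rank $r$ over $k$.

\begin{proposition}\label{untwist}
Let $(\underline U,\{\psi_\ell\})$ be a form of $\underline T$. Then every $\psi_\ell$ commutes with
$$\Delta:=\ker\big(\pi_1(k)\to\GL(T_{\ell_0}/\ell_0)\times\GL(U_{\ell_0}/\ell_0)\big),$$
an open subgroup of index at most $|\GL_r(\F_{\ell_0})|^2$.
\end{proposition}

\begin{proposition}\label{fingen}
The image of $\pi_1(k)$ in $\prod_{\ell\neq p}\GL(T_\ell)$ is topologically finitely generated.
\end{proposition}

\subsection{Motivic representations}
We apply these propositions to
$$H_\ell(X):=H^2(X_{\kb},\Zl(1))/\mathrm{torsion}.$$
We need two standard theorems.

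\begin{fact}\label{standard}
Let $Z$ be a smooth proper variety over a field $\kappa$ of characteristic $p$.
\begin{enumerate}
\item \cite[3.3.9]{Del} If $\kappa=\F_q$, the characteristic polynomial of Frobenius on $H^i(Z_{\overline\kappa},\Ql)$ lies in $\Z[t]$ and is independent of $\ell$. Its complex roots have absolute value $q^{i/2}$.
\item \cite{Gab}, \cite[Theorem 1.4]{Suh} For $\ell\gg0$, all the groups $H^i(Z_{\overline\kappa},\Zl)$ are torsion free.
\end{enumerate}
\end{fact}

The variety $X$ extends to a smooth proper scheme over some model of $k$. So smooth proper base change and (1) show that $\underline H(X):=\{H_\ell(X)\}$ is a compatible system.

\subsection{Strategy}
The proof in \cite{Amb}, the only earlier one we know, combines Fact \ref{finite} with two propositions. The first, \cite[Proposition 1.2.2.1]{Amb}, is essentially our Proposition \ref{untwist}. It is obtained there by bounding the component group of an algebraic monodromy group, and using that the connectedness of this group is independent of $\ell$. The second, \cite[Proposition 1.2.2.2]{Amb}, bounds the growth of the invariants of $T_\ell\otimes\Ql/\Zl$ in extensions of bounded degree. It requires the cohomology of $\ell$-adic Lie groups for small $\ell$, a comparison of $\ell$-adic and ultraproduct monodromy groups for large $\ell$, and an induction from $T_\ell/\ell$ to $T_\ell/\ell^n$.

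We prove the first proposition by linear algebra, one Frobenius element at a time. The second turns out to be unnecessary, and we do not reprove it. Indeed, by Proposition \ref{fingen} the open subgroups of bounded index in the adelic image all contain one open subgroup, so it suffices to apply Fact \ref{finite} once, over the corresponding field.

The ingredients have precedents. The proof of Proposition \ref{untwist} rests on the Minkowski--Serre lemma on roots of unity. Similar uses of a level structure appear in \cite{Sil,SZ} for abelian varieties, and Frobenius polynomials are used to pass between primes in Serre's study of component groups \cite{Ser}. Proposition \ref{fingen} and its proof are known. The version for $\prod_\ell T_\ell/\ell$ is a preliminary step in \cite[\S2.2.3]{Amb}, where the tameness argument is taken from Cadoret; see also \cite[\S3]{BGP}. The passage to the divisible part of the Brauer group follows \cite{OS,Amb}. What we add is the direct proof of Proposition \ref{untwist} and the observation that these steps already give the theorem.

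\subsection{Organization of the paper}
Section \ref{reps} contains the proofs of the two propositions, and Section \ref{mainproof} completes the proof of Theorem \ref{main}. Section \ref{further} can be skipped by a reader who accepts Fact \ref{finite}, as \cite{Amb} does. It proves that fact directly, to show that the machinery we have removed is not needed there either.

\subsection{Conventions and notation}
Finite extensions $k'$ of $k$ are taken inside $\kb$ and may be inseparable. In all cases $\pi_1(k')$ is open of index at most $[k':k]$ in $\pi_1(k)$. Frobenius always means geometric Frobenius, and a Frobenius element of $\pi_1(S)$ is any member of the conjugacy class attached to a closed point. A \emph{curve} $\cC$ is a smooth connected affine $\F_p$-scheme of dimension one. We write $\F_q$ for its field of constants, $\F$ for an algebraic closure of $\F_q$, and $\cC_\F:=\cC\times_{\F_q}\F$. Representations of $\pi_1(\cC)$ are identified with lisse sheaves. We set $V_\ell:=T_\ell\otimes\Ql$.

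\section{Forms of representations}\label{reps}
\subsection{Proof of Proposition \ref{untwist}}
After a finite extension of $k$ we may assume that $\Delta=\pi_1(k)$. Put $E_\ell:=\Hom(T_\ell,U_\ell)$. Choose a model $S$ on which this system is compatible, and let $\varphi\in\pi_1(S)$ be a Frobenius element.

Since $\varphi$ is trivial on $E_{\ell_0}/\ell_0$, each of its eigenvalues $\alpha$ on $E_{\ell_0}$ satisfies $v(\alpha-1)\geq1$, where $v$ is the valuation on $\overline{\Q}_{\ell_0}$ with $v(\ell_0)=1$. On the other hand, a root of unity $\zeta\neq1$ satisfies $v(\zeta-1)\leq1/(\ell_0-1)<1$. So the characteristic polynomial of $\varphi$ is coprime in $\Q[t]$ to $1+t+\dots+t^{m-1}$, for every $m\geq1$. This characteristic polynomial is the same for all $\ell$. Hence $1+\varphi+\dots+\varphi^{m-1}$ is injective on every $E_\ell$.

The stabilizer of $\psi_\ell\in E_\ell$ is open, so it contains $\varphi^m$ for some $m\geq1$. Then
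$$(1+\varphi+\dots+\varphi^{m-1})(\varphi-1)\psi_\ell=(\varphi^m-1)\psi_\ell=0,$$
and therefore $\varphi\psi_\ell=\psi_\ell$. By the Chebotarev density theorem, the Frobenius elements generate a dense subgroup of $\pi_1(S)$. So $\pi_1(S)$ fixes $\psi_\ell$. \qed

\subsection{Proof of Proposition \ref{fingen}}
Let $S$ be a model of $k$ and $\rho$ a continuous homomorphism from $\pi_1(S)$ to a profinite group. We call $\rho$ \emph{tame} if, for every curve $\cC$ and every morphism $\cC\to S$, it kills the wild inertia groups at the points at infinity of $\cC$.

\begin{fact}\label{lefschetz}
If $\rho$ is tame, there is a curve $\cC\to S$ with $\rho(\pi_1(\cC))=\rho(\pi_1(S))$, and this group is topologically finitely generated.
\end{fact}

The first assertion is the Lefschetz theorem for tame coverings \cite[Appendix C]{Dri}, \cite[\S6]{EK}; the definitions of tameness are compared in \cite[Theorem 1.1]{KS}. (If $\dim S=0$, take $\cC=\mathbb A^1_S$.) The second follows from the finite generation of the tame fundamental group of a curve \cite[XIII, 2.12]{SGA1}.

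Now choose $S$ on which $\underline T$ is compatible, and let $\rho:\pi_1(S)\to\prod_\ell\GL(T_\ell)$ be the action.

\begin{lemma}\label{tame}
If $\pi_1(k)$ acts trivially on $T_{\ell_0}/\ell_0$, then $\rho$ is tame.
\end{lemma}
\begin{proof}
Let $\cC\to S$ be a curve. By compatibility, the $L$-function $L(\cC,V_\ell,t)\in\Q[[t]]$ is independent of $\ell$. By the trace formula and the Grothendieck--Ogg--Shafarevich formula \cite{Ray}, it is a rational function whose degree (that of the numerator minus that of the denominator) is
$$-\chi_c(\cC_\F,V_\ell)=-r\,\chi_c(\cC_\F)+\sum_x\Sw_x(V_\ell).$$
Here $x$ runs over the points at infinity of $\cC_\F$. The sum of the Swan conductors is thus independent of $\ell$. It is zero for $\ell=\ell_0$, because wild inertia groups are pro-$p$ and $\pi_1(S)$ acts on $T_{\ell_0}$ through a pro-$\ell_0$ group. Swan conductors are nonnegative, so they all vanish. This means that wild inertia acts trivially on every $V_\ell$.
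\end{proof}

The hypothesis of the lemma holds over a finite extension of $k$. By Fact \ref{lefschetz}, the image of $\pi_1(k)$ therefore has a topologically finitely generated open subgroup, and so is itself topologically finitely generated. \qed

\section{Proof of Theorem \ref{main}}
\subsection{Proof of Theorem \ref{main}}\label{mainproof}
\subsubsection{Reducing to the divisible part}\label{divisible}
The Kummer sequence gives a surjection from $H^2(X_{\kb},\Ql/\Zl(1))$ onto $\Br(X_{\kb})[\ell^\infty]$, and there is an exact sequence
$$0\to H_\ell(X)\otimes\Ql/\Zl\to H^2(X_{\kb},\Ql/\Zl(1))\to H^3(X_{\kb},\Zl(1))_{\mathrm{tors}}\to0.$$
Let $M(X)$ be the image of the resulting map
$$\bigoplus_{\ell\ne p}H_\ell(X)\otimes\Ql/\Zl\longrightarrow\Br(X_{\kb})[p'].$$
This map is Galois equivariant and functorial in $X_{\kb}$. The index of $M(X)$ is at most
$$\tau:=\prod_{\ell\neq p}\big|H^3(X_{\kb},\Zl(1))_{\mathrm{tors}}\big|,$$
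which is finite by Fact \ref{standard}(2). A form $Y$ of $X$ is smooth and proper by descent, and has the same $\tau$. So it suffices to bound $|M(Y)^{\pi_1(k')}|$.

\subsubsection{One extension for all forms}
Let $r$ be the rank of $\underline H(X)$, and put $n:=d\,|\GL_r(\F_{\ell_0})|^2$. Let $\Pi$ be the image of $\pi_1(k)$ in $\prod_\ell\GL(H_\ell(X))$. The action of $\pi_1(k)$ on $M(X)$ factors through $\Pi$.

By Proposition \ref{fingen}, $\Pi$ has only finitely many open subgroups of index at most $n$. Their intersection $\Pi_n$ is therefore open. Its preimage in $\pi_1(k)$ is $\pi_1(K)$ for a finite Galois extension $K$ of $k$, which depends only on $X$ and $d$.

\subsubsection{End of the proof}
Let $[k':k]\leq d$, let $Y$ be a $(\kb/k')$-form of $X$, and choose an isomorphism $u:Y_{\kb}\to X_{\kb}$. It is defined over a finite extension of $k'$, so the maps $u^*:H_\ell(X)\to H_\ell(Y)$ make $\underline H(Y)$ a form of $\underline H(X_{k'})$. By Proposition \ref{untwist} over $k'$, they all commute with an open subgroup $\Delta\subseteq\pi_1(k')$ whose index in $\pi_1(k)$ is at most $n$. Hence the isomorphism $u^*:M(X)\to M(Y)$ commutes with $\Delta$. The image of $\Delta$ in $\Pi$ is open of index at most $n$, so it contains $\Pi_n$. Thus
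$$M(Y)^{\pi_1(k')}\subseteq M(Y)^{\Delta}\simeq M(X)^{\Delta}\subseteq M(X)^{\Pi_n}\subseteq\Br(X_{\kb})[p']^{\pi_1(K)}.$$
The last group is finite, by Fact \ref{finite} for $X_K$. So the theorem holds with
$$C:=\tau\cdot\big|\Br(X_{\kb})[p']^{\pi_1(K)}\big|.$$
This completes the proof. \qed

\subsection{Further remarks}\label{further}
We close with a direct proof of Fact \ref{finite}. It adapts the weight argument of Cadoret, Hui and Tamagawa \cite[\S\S4--5]{CHT17}. For projective $X$, an elementary proof was also given by Qin \cite[Theorem 1.2]{Qin}.

\subsubsection{Reduction to a curve}
Let $T_\ell:=\varprojlim_m\Br(X_{\kb})[\ell^m]$. This is a free $\Zl$-module, and Kummer theory gives
$$0\to\NS(X_{\kb})\otimes\Zl\to H^2(X_{\kb},\Zl(1))\to T_\ell\to0,\qquad M(X)=\bigoplus_\ell T_\ell\otimes\Ql/\Zl.$$
Enlarging $k$ only enlarges the invariants. So we may assume that $\pi_1(k)$ acts trivially on $\NS(X_{\kb})$ and on $H_{\ell_0}(X)/\ell_0$. We prove two claims.

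\smallskip\noindent\textbf{Claim 1:} $T_\ell^{\pi_1(k)}=0$ for every $\ell$.

\noindent\textbf{Claim 2:} $(T_\ell/\ell)^{\pi_1(k)}=0$ for $\ell\gg0$.
\smallskip

By Claim 1, each group $(T_\ell\otimes\Ql/\Zl)^{\pi_1(k)}$, which is of cofinite type, has zero Tate module and so is finite. By Claim 2, almost all these groups vanish. In view of \S\ref{divisible}, Fact \ref{finite} follows.

Spread $X$ out to a smooth proper scheme over a model $S$. By Lemma \ref{tame} and Fact \ref{lefschetz}, there is a curve $\cC\to S$ such that $\pi_1(\cC)$ and $\pi_1(k)$ have the same image in $\prod_\ell\GL(H_\ell(X))$. They then have the same invariants in $T_\ell$ and in $T_\ell/\ell$. Let $f:\cX\to\cC$ be the induced family. On $\cC$, the sheaf $T_\ell$ is the quotient of $R^2f_*\Zl(1)$ by the constant sheaf $\NS(X_{\kb})\otimes\Zl$. By Fact \ref{standard}(1), the $V_\ell$ are pure of weight $0$, and their Frobenius polynomials are rational and independent of $\ell$. Write $F$ for the Frobenius of $\F_q$.

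\subsubsection{Proof of Claim 1}
First take a prime $\ell$ for which $T(X,\ell)$ holds. Numerically trivial classes in $\NS(X_{\kb})$ are torsion \cite[XIII, 4.6]{SGA6}, so there are $1$-cycles with rational coefficients dual to a basis of $\NS(X_{\kb})\otimes\Q$. Their common kernel in $H^2(X_{\kb},\Ql(1))$ is a complement to $\NS(X_{\kb})\otimes\Ql$, stable under an open subgroup of $\pi_1(k)$. An invariant vector of $V_\ell$ lifts to a vector of this complement with open stabilizer. That vector is zero by $T(X,\ell)$.

To pass to the other primes, consider
$$L(\cC,V_\ell^\vee,t)=\frac{\det(1-tF\mid H^1_c(\cC_\F,V_\ell^\vee))}{\det(1-tF\mid H^2_c(\cC_\F,V_\ell^\vee))}.$$
The numerator does not vanish at $t=1/q$, since $H^1_c$ has weights at most $1$ \cite[3.3.1]{Del}. By duality, $H^2_c(\cC_\F,V_\ell^\vee)=H^0(\cC_\F,V_\ell)^\vee(-1)$. So $V_\ell^{\pi_1(\cC)}\neq0$ if and only if the $L$-function has a pole at $1/q$, and this condition is independent of $\ell$.

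\subsubsection{Proof of Claim 2}
There is an exact sequence
$$0\to H^0(\cC_\F,T_\ell)/\ell\to H^0(\cC_\F,T_\ell/\ell)\to H^1(\cC_\F,T_\ell).$$
So it suffices to show that $F-1$ is bijective on $H^0(\cC_\F,T_\ell)$ and on $H^1(\cC_\F,T_\ell)$ for $\ell\gg0$. For finitely generated $\Zl$-modules, bijectivity of $F-1$ passes to $F$-stable submodules, to quotients and to extensions.

\emph{Degree $0$.} Fix a closed point of $\cC$, of degree $e$ over $\F_q$, and let $P\in\Q[t]$ be the characteristic polynomial of its Frobenius on the $V_\ell$. Then $P(F^e)=0$ on $H^0(\cC_\F,V_\ell)$. Write $P(t^e)=a(t-1)^mQ(t)$ with $a\in\Q^\times$, $Q\in\Z[t]$ and $Q(1)\neq0$. By Claim 1, $F-1$ is injective on $H^0(\cC_\F,T_\ell)$, so $Q(F)=0$ there. Hence $Q(1)$ kills the cokernel of $F-1$, and $F-1$ is bijective when $\ell\nmid Q(1)$.

\emph{Degree $1$.} The affine curve $\cC_\F$ has cohomological dimension at most $1$. So $H^1(\cC_\F,T_\ell)$ is a quotient of $H^1(\cC_\F,R^2f_*\Zl(1))$, and the Leray spectral sequence embeds the latter in $H^3(\cX_\F,\Zl(1))$.

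By \cite[Theorem 4.1]{dJ}, applied to each component of $\cX$, there is an alteration $\cX'\to\cX$ such that $\cX'$ is the complement of a strict normal crossings divisor in a smooth projective $\F_q$-scheme $Z$. Over each component, pull-back followed by push-forward is multiplication by the degree. So $H^3(\cX_\F,\Zl(1))$ embeds in $H^3(\cX'_\F,\Zl(1))$ for $\ell\gg0$.

Let $Z^{(b)}$ be the disjoint union of the $b$-fold intersections of the components of the divisor, with $Z^{(0)}=Z$. By the Leray spectral sequence for $\cX'\hookrightarrow Z$, the group $H^3(\cX'_\F,\Zl(1))$ is a successive extension of subquotients of the groups
$$H^{3-b}\big(Z^{(b)}_\F,\Zl(1-b)\big),\qquad 0\leq b\leq3.$$
By Fact \ref{standard}, these are torsion free for $\ell\gg0$, and on each of them $\det(F-1)$ is a rational number independent of $\ell$. This number is nonzero, because the weight is $b+1>0$. It is therefore an $\ell$-adic unit for $\ell\gg0$, and then $F-1$ is bijective. \qed

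\end{document}
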